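\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ov}{\overline}
\newcommand{\bu}{{\bf u}}
\newcommand{\ii}{{\bf i}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Vac}{{\rm Vac}}
\newcommand{\Jac}{{\rm Jac}}
\newcommand{\Th}{{\rm Th}}
\newcommand{\Eu}{{\rm Eu}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\hM}{\widehat{\mc M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Virtual cycles of the unperturbed gauged Witten equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

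\begin{abstract}
We construct virtual cycles with broad insertions for the gauged Witten equation over a fixed smooth curve, for every compact gauge group and every phase whose vacuum locus is compact with finite stabilizers. The superpotential is not perturbed. The construction also works in topological $K$-theory and, when the stabilizers are trivial, in complex cobordism. For the group $U(1)$ we prove a formula for the change of phase, and we compute the correlation functions of the hypersurface model in all genera. We also show that the perturbed counts defined by Tian and Xu vanish whenever there is a broad puncture.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Witten's gauged linear $\sigma$-model (GLSM) \cite{Wi} presents Gromov--Witten theory and Landau--Ginzburg theory as phases of one gauge theory. Its analytic formulation rests on the gauged Witten equation
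\begin{equation}\label{eq:gw}
\ov\partial_A u+\nabla\mc W(u)=0,\qquad *F_A^{\mf g}+\mu(u)=\tau
\end{equation}
for a connection $A$ and a section $u$ over a punctured Riemann surface. The obstacle to counting solutions lies at the broad punctures. There a solution may approach a degenerate critical point of the superpotential $W$, and the linearized equation is then not Fredholm.

For finite gauge groups, Fan--Jarvis--Ruan \cite{FJR2} overcame this by perturbing $W$ to a Morse function near the punctures. Tian and Xu \cite{TX1,TX2} carried the method over to the gauge group $U(1)$ and superpotentials $W=pQ(x)$. The main theorem of \cite{TX2} gives a virtual orbifold atlas and a virtual cardinality for the perturbed equation over a fixed smooth $r$-spin curve, provided the perturbation is strongly regular. That the resulting correlation function does not depend on the perturbation is proved by gluing solitons \cite{TX3}. Later, in \cite{TX4}, they constructed a cohomological field theory for general groups in geometric phases, where the asymptotic behavior is of Morse--Bott type and the obstacle is absent.

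In this paper we keep the fixed smooth curve of \cite{TX2}, and remove the perturbation together with the restrictions on the group, on the form of $W$ and on the type of phase. Let a compact Lie group $\Gamma$ act on a K\"ahler manifold $X$, and let $W$ be a holomorphic function transforming by a character $\chi$ of $\Gamma$. The gauge group is $G=\ker\chi$, and the vacuum locus is $\Vac=\Crit W\cap\mu^{-1}(\tau)$. We work with \emph{compact phases} (Definition \ref{def:phase}). For a linear target and rational $\tau$ this only asks that $\Vac$ be compact with finite stabilizers, so it holds for every GLSM in the sense of \cite{FJR3,FK}. The possibly nonlinear targets of \cite{TX2} are also covered, for all $\tau$ but one. Nothing is assumed about the singularities of $\Crit W$.

For $\gamma\in G$ let $X_\gamma$ be the fixed locus and $G_\gamma$ the centralizer in $G$. The $\gamma$-sector of the state space is
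\begin{equation}\label{eq:state}
\mc H_\gamma=H^*_{G_\gamma}(X_\gamma,X_\gamma^+;\mb Q),\qquad X_\gamma^+=X_\gamma\cap\{\re W>0\}.
\end{equation}
It is the same in all phases. Our main theorem is the following; it is contained in Proposition \ref{prop:compact} and Theorems \ref{thm:cycle} and \ref{thm:inv}.

\begin{thm}\label{thm:main}
Fix a GLSM space in a compact phase, a smooth $\Gamma$-spin curve $\mc C$ with arbitrary monodromies $\gamma_1,\dots,\gamma_n$, and an equivariant curve class $B$. Multiply the area form by a sufficiently large constant.
\begin{enumerate}
\item The moduli space $\mc M=\mc M(\mc C,B)$ of the unperturbed equation \eqref{eq:gw} in this phase is compact and has a canonical virtual cycle
\[
[\mc M]^{\rm vir}:\mc H_{\gamma_1}\otimes\cdots\otimes\mc H_{\gamma_n}\to\check H^*(\mc M;\mb Q)^\vee,
\]
defined by a single smooth, stably complex chart.
\item The correlation functions are also defined in topological $K$-theory, with integer values. If $G$ acts freely on $\Vac$, they are defined in every complex oriented cohomology theory, including integral cohomology and complex cobordism.
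\item They are unchanged by deformations of the marked curve and of the (large) area form.
\end{enumerate}
\end{thm}

The idea is to switch off the term $\nabla\mc W$ near the punctures and to leave the values $u(z_i)$ free. This gives an elliptic system on a closed surface. It has more solutions than \eqref{eq:gw}, and we prove no compactness for them. However, Stokes' theorem shows that each additional solution has $\re W(u(z_i))>0$ for some $i$, and the states \eqref{eq:state} vanish on that region. The integrand is therefore supported on $\mc M$.

Next we compare phases. Let $G=U(1)$ act on a vector space $V$ with nonzero weights $c_j$, and suppose that $\Crit W\subset V_+\cup V_-$, the union of the subspaces of positive and of negative weight. There are two compact phases, labelled $\pm$. Let $g$ be the genus, and $d_j$ the degree on the coarse curve of the line bundle in which the $j$-th coordinate of $u$ lies. Write $H^*_G({\rm pt};\mb Q)=\mb Q[h]$, and let $\ov\alpha\in\mb Q[h]$ be the restriction of a state $\alpha$ to the origin.

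\begin{thm}\label{thm:wall}
For all $\alpha_i\in\mc H_{\gamma_i}$ and $k\ge0$, with the convention $0^0=1$,
\begin{multline*}
\langle\alpha_1,\dots,\alpha_n;h^k\rangle_+-\langle\alpha_1,\dots,\alpha_n;h^k\rangle_-\\
=\Big(\sum_jc_j\Big)^g\Res_{h=0}\Big[h^{k-g}\prod_i\ov\alpha_i(h)\prod_j(c_jh)^{g-1-d_j}\,dh\Big].
\end{multline*}
\end{thm}

The basic example of \cite{TX1,TX2} is $W=pQ(x)$ on $\mb C\times\mb C^N$ with weights $(-r,1,\dots,1)$, where $Q$ is homogeneous of degree $r$ with an isolated singularity. Take all monodromies in $\mb Z_r$. The broad sector of \cite{TX2} is then the subspace $\mc H^{\rm prim}=\{\alpha\in\mc H_1\mid\ov\alpha=0\}$. Insert elements of $\mc H^{\rm prim}$ at the $b$ broad markings and $1$ at the narrow ones. Let $d$ and $d'$ be the degrees attached to $x$ and $p$. For dimension reasons the correlation function vanishes unless
\begin{equation}\label{eq:k}
k=N(d+1-g)+d'-Nb/2.
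\end{equation}

\begin{thm}\label{thm:hyp}
Let $N,r\ge3$, and suppose that \eqref{eq:k} is a nonnegative integer. Denote the correlation functions in the two phases by $I_\pm$.
\begin{enumerate}
\item Let $b\ge1$. Then $I_+=I_-$. This number is zero unless $g=0$, $b=2$ and $d=d'=0$. In that case it is $\frac1r(\alpha_1,\alpha_2)$, where $(\cdot,\cdot)$ is the perfect intersection pairing \eqref{eq:pair} on $\mc H^{\rm prim}$.
\item Let $b=0$, and put $\Delta=(N-r)^g(-r)^{g-1-d'}$. If $d'<0$ then $(I_+,I_-)=(\Delta,0)$. If $d<0$ then $(I_+,I_-)=(0,-\Delta)$. Otherwise $g=1$, $d=d'=0$, and
\[
I_+=N+\frac{(1-r)^N-1}{r},\qquad I_-=r+\frac{(1-r)^N-1}{r}.
\]
\end{enumerate}
\end{thm}

The last value of $I_+$ is the Euler characteristic of the hypersurface $\{Q=0\}\subset\mb P^{N-1}$. For the quintic in genus zero with no markings, (2) gives the coefficients $(-5)^{5d+1}$ of Morrison--Plesser \cite{MP}. Residue formulas in higher genus without broad insertions are known in physics; see \cite{BZ}.

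Our setting differs from that of \cite{TX2} in two further ways. We fix the R-symmetry connection, as \cite{TX4} does, and we divide by all gauge transformations, with no frames at the punctures. A change is necessary, because the numbers in the main theorem of \cite{TX2} can be determined.

\begin{thm}\label{thm:zero}
In the setting of \cite[Theorem 1.1]{TX2}, if there is at least one broad puncture, then $\#\mc M_{\underline P}(\mc C,B,\underline\kappa)=0$.
\end{thm}

Thus the correlation functions of \cite{TX2} with a broad insertion vanish identically, while those constructed here recover the intersection pairing. Theorem \ref{thm:zero} has no bearing on the analysis in \cite{TX1} or on the theory in \cite{TX4}.

Section \ref{sec:eq} sets up the equation and proves compactness. Section \ref{sec:def} constructs the correlation function, and Section \ref{sec:inv} proves its invariance and Theorem \ref{thm:wall}. Sections \ref{sec:hyp} and \ref{sec:zero} prove Theorems \ref{thm:hyp} and \ref{thm:zero}. The abstract facts about charts are collected in Section \ref{sec:charts}.

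Several ingredients come from earlier work. The identity between residues and the $L^2$-norm of $\nabla W$ goes back to Witten and to \cite{FJR1}. Mochizuki \cite{Mo} constructed the $r$-spin class analytically. In the algebraic theories of Polishchuk--Vaintrob \cite{PV} and Kiem--Li \cite{KL} for finite groups, broad insertions are also handled through the function $\sum_iW(u(z_i))$, without Morse perturbations, and our construction is an analytic counterpart of theirs. The convexity argument adapts \cite{CGS,CGMS}, the charts follow \cite{CMS}, and their use in generalized cohomology follows \cite{AMS}. Wall-crossing for $W=0$ was studied in \cite{CS}.

Algebraic GLSM invariants, defined by stable quasimaps, are constructed in \cite{FJR3,CFGKS} and in general by Favero--Kim \cite{FK}, who obtain a cohomological field theory with complex coefficients. An algebraic $K$-theoretic theory is given in \cite{CTZ}. To our knowledge, Theorem \ref{thm:main} is the first construction for the gauged Witten equation in general phases, and the first with broad insertions in complex cobordism. Unlike \cite{FK,TX4}, we do not treat nodal curves, so we claim no splitting axioms. Nor do we prove a comparison with the algebraic invariants.

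\section{Gauged Witten Equation and Damping}\label{sec:eq}

\subsection{The target space}

A \emph{GLSM space} $(X,\Gamma,\chi,W)$ consists of the following data.
\begin{enumerate}
\item A K\"ahler manifold $(X,\omega,J)$, a compact Lie group $\Gamma$, and a holomorphic action of $\Gamma^{\mb C}$ on $X$ whose restriction to $\Gamma$ is Hamiltonian.
\item A surjective character $\chi:\Gamma\to U(1)$, with kernel $G$.
\item A holomorphic function $W$ with $W(\gamma x)=\chi(\gamma)W(x)$.
\end{enumerate}
Fix an invariant inner product on ${\rm Lie}\,\Gamma$, and write ${\rm Lie}\,\Gamma=\mf g\oplus\mf r$ orthogonally. The line $\mf r$ is central. Let $\mc X_\xi$ be the infinitesimal action. Our sign convention for the moment map $\hat\mu$ is $\nabla\langle\hat\mu,\xi\rangle=J\mc X_\xi$. Its $\mf g$-component is $\mu$, and $\tau\in\mf g$ is always ${\rm Ad}$-invariant. Differentiating (3) along $\mf r$ shows that $W=0$ on $\Crit W$.

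\begin{defn}\label{def:phase}
A closed $\Gamma^{\mb C}$-invariant analytic subset $Z\subset\Crit W$ is \emph{convex} if it contains no nonconstant holomorphic sphere and there is a smooth $\Gamma$-invariant plurisubharmonic function $\Phi$ on $X$ with the following properties. The restriction $\Phi|_Z$ is proper and bounded below, and for each $C>0$
\begin{equation}\label{eq:convex}
d\Phi\big(J\mc X_{\mu(x)+\xi}(x)\big)>0\quad\text{for all }\xi\in{\rm Lie}\,\Gamma\text{ with }|\xi|\le C
\end{equation}
whenever $x\in Z$ lies outside a compact set depending on $C$.

A \emph{compact phase} is a pair $(\tau,Z)$ such that $Z$ is convex, $Z$ is a neighborhood of $\Vac$ in $\Crit W$, and $G$ acts on $\Vac$ with finite stabilizers.
\end{defn}

Taking $\xi=-\tau$ in \eqref{eq:convex} shows that $\Vac$ is then compact.

\begin{prop}\label{prop:ex}
\hfill
\begin{enumerate}
\item Let $X=V$ be a unitary representation with its quadratic moment map, $W$ a polynomial, and $\tau$ rational. Suppose $\Vac$ is compact with finite stabilizers. Let $Z$ be the union of the irreducible components of $\Crit W$ which contain $\tau$-semistable points. Then $(\tau,Z)$ is a compact phase.
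\item Let $(X_0,Q)$ be a Landau--Ginzburg space of degree $r$ as in \cite{TX1,TX2}, with critical point $\star$. Let $\Gamma=T^2$ act on $X=\mb C\times X_0$ by $(s,t)(p,x)=(tp,sx)$, and put $W=pQ(x)$, $\chi=s^rt$. Then $(\tau,\Crit W)$ is a compact phase for every $\tau\ne\mu(0,\star)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \cite{KN,Ki}, the semistable locus $V^{ss}$ is Zariski open and consists of the points whose $G^{\mb C}$-orbit closure meets $\mu^{-1}(\tau)$. Hence $Z$ is an invariant neighborhood of $\Vac$ in $\Crit W$. A $G$-invariant polynomial takes on $Z\cap V^{ss}$ only values which it takes on $\Vac$. Since $Z\cap V^{ss}$ is dense in $Z$, the polynomial is bounded on $Z$.

We claim that $|\mu(v)|\ge c|v|^2$ for some $c>0$ and all large $v\in Z$. Otherwise there are $v_l\in Z$ with $|v_l|\to\infty$ such that $v_l/|v_l|$ converges to a unit vector $v$ with $\mu(v)=0$. The orbit $G^{\mb C}v$ is closed \cite{KN}, so some homogeneous invariant of positive degree is nonzero at $v$. That invariant is unbounded along $v_l$, a contradiction.

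For $\Phi=\frac12|v|^2$ the left side of \eqref{eq:convex} is $2|\mu|^2+2\langle\hat\mu,\xi\rangle\ge2c^2|v|^4-C'|v|^2$, which is positive for large $v$.

(2) The hypotheses (X1), (X3) and (X4) of \cite{TX1} give the following. The manifold $X_0$ is aspherical, and the Hamiltonian $H$ of its circle action is proper, bounded below and convex, with $\nabla H\ne0$ outside a compact set. We have
\[
\Crit W=\{p=0,\ Q=0\}\cup\{x=\star\}.
\]
Take $\Phi=H+\frac12|p|^2$. With $f=H-\frac r2|p|^2$ we have $J\mc X_\mu=af\nabla f$ for a constant $a>0$. On the two pieces of $\Crit W$, the left side of \eqref{eq:convex} is respectively
\[
|\nabla H|^2\big(aH+O(C)\big)\quad\text{and}\quad|p|^2\big(\tfrac12ar^2|p|^2+O(1+C)\big).
\]
Both are positive outside a compact set. A point with infinite stabilizer has $p=0$ and $\nabla H=0$. By convexity $H$ is minimal there, as it is at $\star$, so $\mu=\mu(0,\star)$.
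\end{proof}

\subsection{Curves}

A smooth \emph{$\Gamma$-spin curve} is a tuple $\mc C=(\Sigma,{\bf z},P,\phi)$. Here $\Sigma$ is a compact connected orbifold Riemann surface whose orbifold points are among the markings ${\bf z}=\{z_1,\dots,z_n\}$, $P$ is a principal $\Gamma$-orbibundle, and
\[
\phi:P\times_\chi\mb C\to K_{\log}
\]
is a smooth isomorphism onto the log-canonical bundle; compare \cite{FJR3}. For example, an $r$-spin structure $L'$ and a line bundle $L''$ as in \cite{TX2} give the $T^2$-spin structure $(L'\otimes L'',(L'')^{-r})$. Put $\Sigma^*=\Sigma\smallsetminus{\bf z}$, and fix a smooth area form $\nu$ on the orbifold $\Sigma$.

Over the center of a uniformizing chart at $z_i$, choose a point $f$ of $P$ such that $\phi(f)$ has positive residue. The generator of the local group sends $f$ to $f\gamma_i$. The \emph{monodromy} $\gamma_i$ lies in $G$, since the local group acts trivially on the fibre of $K_{\log}$. Another choice of $f$ conjugates it in $G$. Let $P_i=fG_{\gamma_i}$. The marking is \emph{narrow} if $W$ vanishes on $X_{\gamma_i}$, and \emph{broad} otherwise.

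\subsection{The equation}

Let $\mc A$ be the space of connections on $P$ which induce on $K_{\log}$ the Chern connection of the metric defined by $\phi$. The curvature splits as $F_A=F_A^{\mf g}+F^{\mf r}$, with $F^{\mf r}$ independent of $A$. The group $\mc G$ of gauge transformations consists of all sections of $P\times_{\rm Ad}G$. It preserves each $P_i$. Let $\mc S$ be the space of sections of $Y=P\times_\Gamma X$ representing a given class $B\in H_2^\Gamma(X;\mb Q)$.

A local section of $P$ gives, through $\phi$, a local frame $\eta$ of $K_{\log}$. Writing $\nabla W$ for the gradient of $\re W$, put
\[
\mc W(u)=W(u)\,\eta,\qquad\nabla\mc W(u)=\nabla W(u)\otimes\ov\eta.
\]
These are independent of the local section. The first is a $(1,0)$-form with logarithmic poles. For $f\in P_i$ we have $u(f)\in X_{\gamma_i}$, and
\begin{equation}\label{eq:res}
\Res_{z_i}\mc W(u)\ \text{is a fixed positive multiple of}\ W(u(f)).
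\end{equation}
Residues are taken on the coarse curve. By a \emph{solution} of \eqref{eq:gw} we mean a smooth pair $(A,u)\in\mc A\times\mc S$ satisfying it on $\Sigma^*$.

Choose a smooth function $\rho\ge0$ with compact support in $\Sigma^*$, not identically zero. The \emph{damped equation} is
\begin{equation}\label{eq:damp}
\ov\partial_Au+\rho\nabla\mc W(u)=0,\qquad*F_A^{\mf g}+\mu(u)=\tau.
\end{equation}
It is gauge invariant and has smooth coefficients on all of $\Sigma$.

We will use the following form of the identity theorem. A connection makes $Y$ a holomorphic fibre bundle with structure group $\Gamma^{\mb C}$. So if $\ov\partial_Au=0$ and $u$ maps a nonempty open set into a closed $\Gamma^{\mb C}$-invariant analytic set, then it maps all of $\Sigma$ into that set.

\begin{lemma}\label{lem:res}
Every solution of \eqref{eq:damp} satisfies
\begin{equation}\label{eq:stokes}
2\pi\sum_i\Res_{z_i}\mc W(u)=\int_\Sigma\rho\,|\nabla W(u)|^2\ \ii\eta\wedge\ov\eta.
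\end{equation}
Moreover, the following conditions on $(A,u)$ are equivalent.
\begin{enumerate}
\item It solves \eqref{eq:gw}.
\item It solves \eqref{eq:damp}, and $\re\Res_{z_i}\mc W(u)\le0$ for all $i$.
\item $\ov\partial_Au=0$, $*F_A^{\mf g}+\mu(u)=\tau$, and $u$ takes values in $\Crit W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $W$ is holomorphic and $A$ induces the holomorphic structure of $K_{\log}$, on $\Sigma^*$ we have
\begin{equation}\label{eq:dW}
d\big(\mc W(u)\big)=dW(\ov\partial_Au)\wedge\eta.
\end{equation}
For a solution of \eqref{eq:damp} this equals $\rho|\nabla W(u)|^2\eta\wedge\ov\eta$. By Stokes' theorem its integral is $-2\pi\ii\sum_i\Res_{z_i}\mc W(u)$, which proves \eqref{eq:stokes}.

Condition (3) implies (1) and (2), because $W=0$ on $\Crit W$. Assume (2). The right side of \eqref{eq:stokes} is nonnegative, so it vanishes. Hence $\rho\nabla\mc W(u)=0$ and $\ov\partial_Au=0$, and the identity theorem gives (3).

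Assume (1). Near $z_i$ the form $\ov\partial_Au$ is bounded while $\eta$ has a pole, so $\nabla W(u(z_i))=0$. All residues therefore vanish. The proof of \eqref{eq:stokes} applies with $\rho=1$ and gives $\nabla W(u)\equiv0$, hence (3).
\end{proof}

\subsection{Compactness}

Fix $\tau$ and a convex set $Z$. Let $\mc M=\mc M(\mc C,B)$ be the space of gauge equivalence classes of solutions of \eqref{eq:gw} with values in $Z$. We call the data \emph{admissible} if $\mc M$ is open in the space of classes of all solutions, and its points have finite automorphism groups. Openness is automatic if $Z=\Crit W$. We call admissible data \emph{free} if the automorphism groups are trivial. For a smooth path of data with $P$, $Z$ and $B$ fixed, the same terms refer to the unions of these spaces along the path.

\begin{prop}\label{prop:compact}
The space $\mc M$ is compact. If $(\tau,Z)$ is a compact phase, then the data with area form $R\nu$ are admissible for all large $R$. They are free if in addition $G$ acts freely on $\Vac$. The same statements hold for paths.
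\end{prop}

\begin{proof}
Use the area form $R\nu$ with $R\ge1$. In a holomorphic coordinate $s+\ii t$ write $d_Au=v_s\,ds+v_t\,dt$. By Lemma \ref{lem:res}, $v_t=Jv_s$. The curvature identity $\nabla_sv_t-\nabla_tv_s=\mc X_{F_A(\partial_s,\partial_t)}$ then gives $\nabla_sv_s+\nabla_tv_t=-J\mc X_{F_A(\partial_s,\partial_t)}$. As $\Phi$ is invariant and plurisubharmonic,
\[
-d^*d\,\Phi(u)\ge d\Phi\big(J\mc X_{\mu(u)-\tau-*F^{\mf r}}\big).
\]
At a maximum of $\Phi(u)$ the left side is nonpositive. The term $\tau+*F^{\mf r}$ is bounded independently of $R$. So \eqref{eq:convex} bounds the maximum, and $u$ takes values in a compact invariant set $Z_0\subset Z$ independent of the solution and of $R$.

For holomorphic $u$, the energy identity of \cite{CGS} reads
\[
\tfrac12\|d_Au\|_{L^2}^2=\omega^\Gamma(B)+\int_\Sigma\langle\hat\mu(u),F_A\rangle,
\]
where $\omega^\Gamma$ is the equivariant symplectic class. Substituting the vortex equation,
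\begin{equation}\label{eq:energy}
\tfrac12\|d_Au\|_{L^2}^2+R\int_\Sigma|\mu(u)-\tau|^2\nu=\omega^\Gamma(B)+\int_\Sigma\langle\tau,F_A\rangle+\int_\Sigma\langle\hat\mu(u),F^{\mf r}\rangle.
\end{equation}
The first two terms on the right are topological, and the third is bounded because $Z_0$ is compact. So the right side is at most a constant $C_0$ independent of $R$.

Fix $R$ and take a sequence in $\mc M$. The curvatures are uniformly bounded, so after gauge transformations the connections are bounded in $W^{1,4}$ by Uhlenbeck's theorem. If $\sup|d_Au|$ were unbounded, rescaling would give a nonconstant holomorphic map $\mb C\to Z_0$ of finite energy, hence a holomorphic sphere in $Z$. Thus $d_Au$ is uniformly bounded. Elliptic bootstrapping in Coulomb gauge now gives a smoothly convergent subsequence, as in \cite[Section 3]{CGMS}. At orbifold points these estimates are made in uniformizing charts.

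Now let $(\tau,Z)$ be a compact phase. Let $O\subset X$ be the set of points which have finite stabilizer in $G$ and are not in the closure of $\Crit W\smallsetminus Z$. It is an open $\Gamma$-invariant set containing $\Vac$. So $|\mu-\tau|\ge\delta>0$ on $Z_0\smallsetminus O$. If $R\delta^2\int\nu>C_0$, then \eqref{eq:energy} shows that every $[A,u]\in\mc M$ maps some point $z\in\Sigma^*$ into $O$.

An automorphism of $(A,u)$ is parallel, so it is determined by its value at $z$, which fixes $u(z)$. The automorphism group is therefore finite. A solution near $(A,u)$ maps a neighborhood of $z$ into $O\cap\Crit W\subset Z$, so it belongs to $\mc M$ by the identity theorem. This proves admissibility. For freeness, require trivial stabilizers in the definition of $O$. All constants are uniform along a compact path.
\end{proof}

\section{Construction of the Correlation Function}\label{sec:def}

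Let $\mb E$ be rational cohomology, complex $K$-theory or, if the data are free, any complex oriented cohomology theory. The notation $\mb E_G$ means representable equivariant $K$-theory in the second case and Borel cohomology in the others. Put $\mc H_\gamma^{\mb E}=\mb E^*_{G_\gamma}(X_\gamma,X_\gamma^+)$.

\begin{thm}\label{thm:cycle}
Admissible data determine canonical multilinear correlation functions
\[
\langle\alpha_1,\dots,\alpha_n;\beta\rangle\in\mb E^*({\rm pt}),\qquad\alpha_i\in\mc H_{\gamma_i}^{\mb E},\quad\beta\in\mb E_G^*(\mc B),
\]
where $\mc B$ is the configuration space defined below. In rational cohomology they come from a virtual cycle $[\mc M]^{\rm vir}:\bigotimes_i\mc H_{\gamma_i}\to\check H^*(\mc M;\mb Q)^\vee$.
\end{thm}

The proof occupies the rest of this section.

\subsection{The configuration space and the insertions}

Complete $\mc A$ and $\mc S$ in $W^{3,2}$, and $\mc G$ in $W^{4,2}$. Choose a point $z_0\in\Sigma^*$ and a $G$-orbit $P_0$ in the fibre of $P$ over it. The group $\mc G$ acts freely on $\mc A\times P_0$, so by the slice theorem for connections
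\[
\mc B=(\mc A\times\mc S\times P_0)/\mc G
\]
is a Hilbert manifold. It has a smooth $G$-action through $P_0$, whose stabilizers are the automorphism groups of the pairs $(A,u)$. Let $\mf g_P=P\times_{\rm Ad}\mf g$. Equation \eqref{eq:damp} defines a smooth equivariant section $\mc F$ of the Hilbert bundle $\mc E\to\mc B$ with fibre
\[
W^{2,2}(\Lambda^{0,1}\otimes u^*T^{\rm vert}Y)\oplus W^{2,2}(\mf g_P).
\]
By elliptic regularity its zeros have smooth representatives.

Let $\hM\subset\mc B$ be the preimage of $\mc M$, which is compact. By admissibility, the solutions of \eqref{eq:gw} outside $\hM$ form a closed set, and we work in its complement. Define invariant open sets
\[
\mc B_i^+=\{\re\Res_{z_i}\mc W(u)>0\},\qquad\mc B^+=\bigcup_i\mc B_i^+.
\]
Lemma \ref{lem:res} now says that
\begin{equation}\label{eq:key}
\mc F^{-1}(0)\smallsetminus\mc B^+=\hM.
\end{equation}

The space $\mc P_i=(\mc A\times\mc S\times P_0\times P_i)/\mc G$ is a $G$-equivariant principal $G_{\gamma_i}$-bundle over $\mc B$. Evaluating $u$ on $P_i$ gives a map $\mc P_i\to X_{\gamma_i}$ which is $G$-invariant and $G_{\gamma_i}$-equivariant. By \eqref{eq:res}, the preimage of $X_{\gamma_i}^+$ is the part of $\mc P_i$ over $\mc B_i^+$. We obtain homomorphisms
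\[
\ev_i^*:\mc H_{\gamma_i}^{\mb E}\to\mb E_G^*(\mc B,\mc B_i^+),
\]
and hence a product $\ev_1^*\alpha_1\cdots\ev_n^*\alpha_n\in\mb E_G^*(\mc B,\mc B^+)$.

\subsection{The linear theory and the orientation}\label{ss:lin}

For $\bu=(A,u)$ let $\ell(\xi)=(-d_A\xi,\mc X_\xi(u))$ be the infinitesimal gauge action, and let $\mc D_\bu=(D_\bu\mc F,\ell^*)$. Give its domain the complex structure $(a,v)\mapsto(*a,Jv)$. In its target, combine the linearized vortex equation $D\mc V$ and $\ell^*$ into the section $D\mc V-\ii\ell^*$ of $\mf g_P\otimes\mb C$. Up to terms of order zero, $\mc D_\bu$ is then the complex linear elliptic operator
\[
\mc D'_\bu(a,v)=\big(\nabla_A^{0,1}v,\ *d_Aa+\ii\,d_A^*a\big).
\]
Since $\Sigma$ is closed, $\mc D_\bu-\mc D'_\bu$ is compact. Thus $\mc F$ is Fredholm, and
\begin{equation}\label{eq:index}
\tfrac12\operatorname{ind}\mc D_\bu=\operatorname{ind}_{\mb C}\ov\partial_{u^*T^{\rm vert}Y}-\operatorname{ind}_{\mb C}\ov\partial_{\mf g_P\otimes\mb C}.
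\end{equation}
At a point of $\hM$, every term of $\mc D_\bu$ except the Hessian of $W$ is complex linear. This follows from the K\"ahler condition and the identities $(*a)^{0,1}=\ii a^{0,1}$ and $\langle d\mu(Jv),\xi\rangle=\langle v,\mc X_\xi\rangle$.

By Lemma \ref{lem:chart}, there are a complex representation $E$ of $G$ and an equivariant bundle map $\lambda:\mc B\times E\to\mc E$ such that the equation $\mc F(\bu)=\lambda_\bu(e)$ is transverse near $\hM\times\{0\}$. Let $U$ be a small invariant neighborhood of $\hM$ in its solution space, and put $S(\bu,e)=e$.

The stabilizers on $U$ are finite, so $\ell^*$ is onto. Therefore $TU/\mf g$ is the kernel bundle of a family of surjective operators, namely the linearizations of $\mc F-\lambda$ together with $\ell^*$. This family differs by compact operators from the complex linear family $(a,v,e)\mapsto\mc D'_\bu(a,v)$. The linear homotopy between the two identifies their equivariant index bundles over a compact neighborhood of $\hM$. After shrinking $U$, this makes $U/G$ a stably complex orbifold, and in particular orients it.

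The structure is canonical up to homotopy and is defined in the same way for paths of data. Replacing $E$ by $E\oplus E'$ adds the complex summand $E'$ to it.

\subsection{The virtual cycle}

Let $\Th_E\in\mb E_G^*(E,E\smallsetminus0)$ be the Thom class. By \eqref{eq:key}, the product of $S^*\Th_E$ with the insertions lies in $\mb E_G^*(U,U\smallsetminus\hM)$, so it has compact support. Define
\begin{equation}\label{eq:corr}
\langle\alpha_1,\dots,\alpha_n;\beta\rangle=\int_{U/G}S^*\Th_E\cdot\ev_1^*\alpha_1\cdots\ev_n^*\alpha_n\cdot\beta.
\end{equation}
By Lemma \ref{lem:indep}(1) this is independent of the chart. Two damping functions are joined by a segment, along which \eqref{eq:key} holds with the same set $\hM$. So \eqref{eq:corr} is independent of $\rho$ by Lemma \ref{lem:indep}(2).

In all of this, $\beta$ need only be defined near $\hM$. Since the stabilizers there are finite, the direct limit of rational equivariant cohomology over the invariant neighborhoods of $\hM$ is $\check H^*(\mc M;\mb Q)$. Thus \eqref{eq:corr} defines $[\mc M]^{\rm vir}$, and Theorem \ref{thm:cycle} is proved. \qed

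\section{Invariance and Wall-Crossing}\label{sec:inv}

\subsection{Independence of the curve}

\begin{thm}\label{thm:inv}
Let the complex structure of $\Sigma$ and the data $\phi,\nu,\tau$ vary along an admissible path, which is assumed free if $\mb E$ requires it. Then the correlation functions at the two ends agree.
\end{thm}

\begin{proof}
The spaces $\mc A_t$ are identified by translation by $\mf r$-valued one-forms, so we may regard $\mc B$ as fixed. The bundles $\mc E_t$ and $\mc P_{i,t}$ and the sections $\mc F_t$ vary smoothly. The insertions are therefore defined on $[0,1]\times\mc B$, relative to the union of the sets $\{t\}\times\mc B_t^+$. By admissibility and Proposition \ref{prop:compact}, \eqref{eq:key} holds for the whole family with a compact right side. Apply Lemma \ref{lem:indep}(2).
\end{proof}

A motion of the markings is absorbed by an isotopy of $\Sigma$. Together with Proposition \ref{prop:compact} and Theorem \ref{thm:cycle}, this proves Theorem \ref{thm:main}.

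\subsection{The change of phase}

We now prove Theorem \ref{thm:wall}. Here $\Gamma$ is a torus and $Y=\bigoplus_jL_j$. The integer $d_j$ is the degree of the push-forward $|L_j|$ of $L_j$ to the coarse curve. The group $G$ acts on $\mc B$ by constant gauge transformations, and $h$ is the Euler class of the representation of weight one.

Normalize the inner product so that $\ii\mu(v)=\frac12\sum_jc_j|v_j|^2$. Then $|\mu(v)|\ge\frac12|v|^2$ on $Z=\Crit W$, so $Z$ is convex as in Proposition \ref{prop:ex}(1). Integrating the vortex equation gives $\sigma(\bu)=\sigma_0$, where
\[
\sigma(\bu)=\frac12\int_\Sigma\sum_jc_j|u_j|^2\,\nu,\qquad\sigma_0=\int_\Sigma\big(\ii\tau\nu-\ii F_A^{\mf g}\big).
\]
The number $\sigma_0$ does not depend on $A$. If $\sigma_0\ne0$ then $u\not\equiv0$, and the data are admissible. By Theorem \ref{thm:inv} the correlation function depends on $\tau$ and $\nu$ only through the sign of $\sigma_0$. For $\tau\ne0$ and large area this is the sign of $\ii\tau$, and it labels the phase.

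\begin{proof}[Proof of Theorem \ref{thm:wall}]
Let $\mc F^0$ be obtained from $\mc F$ by projecting the vortex component to functions of mean zero. It does not involve $\tau$. The set
\[
\hM^0=\{\mc F^0=0,\ |\sigma|\le1\}\smallsetminus\mc B^+
\]
is the union of the spaces $\hM$ for $\sigma_0\in[-1,1]$, so it is compact.

By Lemma \ref{lem:chart} and its proof, choose $(E,\lambda)$ so that $D\mc F^0-\lambda$ is onto along $\hM^0$, and remains onto after restriction to $\ker d\sigma$ at the points where $\sigma=\pm1$. Note that $d\sigma\ne0$ at those points, as $\sigma$ is homogeneous in $u$. Near $\hM^0$, the set
\[
U^0=\{\mc F^0(\bu)=\lambda_\bu(e),\ |\sigma(\bu)|\le1\}
\]
is a $G$-manifold with boundary. Its boundary parts $U_\pm=\{\sigma=\pm1\}$ are charts for the two phases. The integrand $\Omega$ of \eqref{eq:corr} is defined on $U^0$ and is supported on $\hM^0$.

The tangent space of $\mc B$ is given by $d^*a=0$. So $U^0$ is oriented, as in Subsection \ref{ss:lin}, by the operator $\mc D'$ with its second component taking values in functions of mean zero. To pass to $\mc D$ we must add the mean value of $D\mc V-\ii\ell^*$, which is a nonzero multiple of the complex linear functional
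\[
(a,v)\mapsto\int_\Sigma\sum_jc_j\ov u_jv_j\,\nu.
\]
The real part of this functional is $d\sigma$, and its imaginary part is positive on the generator $(\ii c_ju_j)$ of the circle action. Hence $U^0$ is oriented by $\nabla\sigma$, then the generator, then the orientation of $U_\pm/G$. This is the convention of K\"ahler reduction. The localization formula for circle actions on manifolds with boundary \cite{Ka}, applied to the compactly supported class $\Omega$, gives
\begin{equation}\label{eq:kalk}
\int_{U_+/G}\Omega-\int_{U_-/G}\Omega=\Res_{h=0}\Big[\int_{(U^0)^G}\frac{\Omega}{\Eu(\mc N)}\,dh\Big],
\end{equation}
where $\mc N$ is the normal bundle of the fixed locus.

A fixed point has $u=0$ and $e\in E^G$. There are no invariant linear functions on $V$, so $dW(0)=0$ and $W(0)=0$. On the fixed locus, $S$ is transverse to zero as a map to $E^G$, because $*d$ maps onto the functions of mean zero. Its zero set consists of the classes of connections with $*F_A^{\mf g}$ constant. This is a torsor $\Jac$ over the Jacobian of the coarse curve, with its complex orientation.

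On $\Jac$, the difference $\mc N-E/E^G$ is the oriented equivariant index bundle of $\ov\partial$ on $\bigoplus_jL_j$. The $j$-th summand is the index bundle of $|L_j|$ twisted by the $c_j$-th power of the Poincar\'e bundle normalized at $z_0$. It has weight $c_j$. By Grothendieck--Riemann--Roch its Chern character is $d_j+1-g-c_j^2\Theta$, where $\Theta$ is the theta class. Its equivariant Euler class is therefore
\[
(c_jh)^{d_j+1-g}\exp(-c_j\Theta/h).
\]
Moving $z_i$ to $z_0$ shows that $\mc P_i$ has equivariant first Chern class $h$. So $\ev_i^*\alpha_i$ restricts to $\ov\alpha_i(h)$ on $\Jac$, and the integral on the right of \eqref{eq:kalk} is
\[
h^k\prod_i\ov\alpha_i(h)\prod_j(c_jh)^{g-1-d_j}\int_{\Jac}\exp\Big(\frac\Theta h\sum_jc_j\Big).
\]
Since $\int_{\Jac}\Theta^g=g!$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:hyp}}\label{sec:hyp}

Here $V=\mb C\times\mb C^N$ and $\Crit W=\{p=0,\ Q=0\}\cup\{x=0\}$, so Theorem \ref{thm:wall} applies. It reduces the computation to two cases, which we treat directly in the negative phase.

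\subsection{The broad states}

The projection $\{\re W>0\}\to\{Q\ne0\}$ has half-planes as fibres. Hence
\[
H_G^*(\{\re W>0\};\mb Q)=H^*(\{Q\ne0\}/\mb C^*;\mb Q)=H^*(Q^{-1}(1);\mb Q)^{\mb Z_r}.
\]
The Milnor fibre $Q^{-1}(1)$ is homotopy equivalent to a wedge of $(N-1)$-spheres. By the long exact sequence of the pair, $\mc H^{\rm prim}$ lies in degree $N$ and is isomorphic to $H^{N-1}(Q^{-1}(1);\mb Q)^{\mb Z_r}$, which is the broad sector of \cite{TX2}. Restriction to $\{p=1\}$ identifies it with $H^N(\mb C^N,\{\re Q>0\};\mb Q)^{\mb Z_r}$.

By Euler's identity, zero is a regular value of $\re Q$ on the unit sphere. So for small $\epsilon>0$ the inclusions
\[
\{\pm\re Q>0\}\subset C_\pm:=\{v\in\mb C^N\mid\pm\re Q(v)>-\epsilon|v|^r\}
\]
are homotopy equivalences, and $C_+\cup C_-=\mb C^N\smallsetminus0$. Multiplication by $\zeta=e^{\pi\ii/r}$ reverses the sign of $Q$. Regard $\alpha_1$ as a class relative to $C_+$ and $\zeta^*\alpha_2$ as a class relative to $C_-$, and put
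\begin{equation}\label{eq:pair}
(\alpha_1,\alpha_2)=\int_{\mb C^N}\alpha_1\cup\zeta^*\alpha_2.
\end{equation}
This is the Lefschetz duality pairing of a ball whose boundary is divided along $\{\re Q=0\}$. That pairing is perfect and $\mb Z_r$-invariant, so it is perfect on the invariant classes.

\subsection{Reduction to two cases}

Let $L$ and $L_p$ be the line bundles carrying the coordinates of $x$ and $p$. The age of $L$ at $z_i$ is $m_i/r$ with $0\le m_i<r$, and $z_i$ is broad exactly when $m_i=0$. Put $y=g-1+b/2$. The isomorphism $L^r\otimes L_p\cong K_{\log}$ gives
\begin{equation}\label{eq:deg}
rd+d'=2y-\sum_{z_i\ {\rm narrow}}(m_i-1)\le2y.
\end{equation}
The right side of \eqref{eq:index} is $N(d+1-g)+d'$. This explains \eqref{eq:k}, which we rewrite as $k=Nd+d'-Ny$.

By Theorem \ref{thm:wall}, $I_+-I_-$ is zero if $b\ge1$ and is $\Delta$ if $b=0$. A solution in the positive phase has $x\not\equiv0$, so $I_+=0$ if $d<0$. Likewise $I_-=0$ if $d'<0$. This proves the theorem unless $d,d'\ge0$. In that case \eqref{eq:deg} gives
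\[
0\le k\le Nd+d'-\frac N2(rd+d')=-\frac{N(r-2)}2\,d-\frac{N-2}2\,d'.
\]
As $N,r\ge3$, we get $d=d'=k=0$, and then $y=0$. Thus $(g,b)$ is $(0,2)$ or $(1,0)$, and it remains to compute $I_-$ in these two cases.

In the negative phase $p$ is a nonzero holomorphic section of a line bundle of degree zero. So it has no zeros, and $x\equiv0$. There are $r^{2g}$ holomorphic structures on $L$ for which $L_p$ is trivial. For each, the vortex equation on the complex gauge orbit is a Kazdan--Warner equation
\[
d^*df+qe^f=q',\qquad q>0,\quad\int_\Sigma q'\nu>0.
\]
It has a unique solution, by sub- and supersolutions and the maximum principle; compare \cite{Br}. Thus $\mc M$ consists of $r^{2g}$ points $(A_0,p_0,0)$, each with automorphism group $\mb Z_r$. We compute their contributions separately, in slices for the gauge action.

Since $r\ge3$, the Hessian of $W$ vanishes at these points, and $\mc D$ is complex linear. It is the direct sum of $\ov\partial$ on $L^{\oplus N}$ and an operator in the variables $(A,p)$. The latter is the rolled-up Dolbeault complex of the acyclic complex $\mc O\xrightarrow{-rp_0}L_p$, so it is invertible. Hence
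\[
\ker\mc D=H^0(|L|)^N,\qquad\operatorname{coker}\mc D=H^1(|L|)^N,
\]
with their complex orientations.

Suppose $|L|$ is trivial, and let $\xi$ generate $H^0(L)$. Take a chart in which $\lambda$ is complex linear and maps $E$ isomorphically onto the cokernel. By the implicit function theorem, $U/G=\mb B/\mb Z_r$ for a small ball $\mb B\subset\mb C^N$, and the point $v\in\mb B$ corresponds to fields
\begin{equation}\label{eq:exp}
x=v\xi+O(|v|^2),\qquad p=p_0+O(|v|^2),
\end{equation}
uniformly on $\Sigma$.

\subsection{The two-point function}

Let $g=0$, with $z_1,z_2$ broad. Then $|L|$ is trivial and $E=0$. For $i=1,2$ choose a point of $P_i$, depending continuously on $v$, at which $p$ is positive. Let $x_i(v)=\xi_iv+O(|v|^2)$ be the value of $x$ there. Then $\xi_i\ne0$, and $\ev_i^*\alpha_i=x_i^*\alpha_i$ on $\mb B$.

The logarithmic form $p_0\xi^r$ has zero residue at the narrow markings. Its residue at $z_i$, $i=1,2$, is a positive multiple of $\xi_i^r$. Scale $\xi$ so that $\xi_1=1$. By the residue theorem $\xi_2^r<0$. After changing the point of $P_2$ by an element of $\mb Z_r$, we have $\xi_2\in\mb R_{>0}\zeta$. With $y_1=x_1$ and $y_2=x_2/\xi_2$,
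\[
I_-=\frac1r\int_{\mb B}y_1^*\alpha_1\cup y_2^*\zeta^*\alpha_2.
\]

By naturality of the product we may take the two classes relative to $C_+$ and $C_-$. Deform $y_1,y_2$ linearly to the identity, through maps $y_i^t=v+O(|v|^2)$. If $v$ is small, $y_1^t(v)\notin C_+$ and $y_2^t(v)\notin C_-$, then
\[
\epsilon|v|^r\le\re Q(y_2^t(v))-\re Q(y_1^t(v))=O(|v|^{r+1}),
\]
so $v=0$. The product thus stays supported at the origin throughout the deformation, and $I_-=\frac1r(\alpha_1,\alpha_2)$. This proves part (1).

\subsection{Genus one}

Let $g=1$ and $b=0$. At the $r^2-1$ points where $|L|$ is nontrivial, $\mc D$ is invertible, and each contributes $1/r$.

At the remaining point, $p_0\xi^{r-1}$ is a nonzero holomorphic section of $K_{\log}\otimes L^{-1}$ which vanishes at all markings. Choose $\psi\in\Omega^{0,1}(L)$, compactly supported in $\Sigma^*$, with $-\ii\int\psi\wedge p_0\xi^{r-1}=1$. By Stokes' theorem $\psi$ is not $\ov\partial$-exact, so it generates $H^1(L)$. Take $E=\mb C^N$ and $\lambda(e)=e\psi$.

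On the chart, $\ov\partial_Au+\rho\nabla\mc W(u)=(0,S(v)\psi)$. There are no residues, so integrating \eqref{eq:dW} gives
\[
\vartheta(v)\cdot S(v)=\int_\Sigma\rho|\nabla W(u)|^2\,\ii\eta\wedge\ov\eta,\qquad\vartheta(v):=-\ii\int_\Sigma\psi\wedge p\,dQ(x).
\]
By \eqref{eq:exp}, $p\,dQ(x)=p_0\xi^{r-1}dQ(v)+O(|v|^r)$, while $|dQ(v)|\ge c|v|^{r-1}$ for some $c>0$. Hence $\vartheta(v)=dQ(v)+O(|v|^r)$, and $\vartheta(v)\cdot S(v)>0$ for small $v\ne0$.

On a small sphere, $S$ is therefore homotopic through nowhere vanishing maps to $\ov\vartheta$, and then to $\ov{dQ}$. Its degree is $(-1)^N(r-1)^N$. Adding the contributions,
\[
I_-=\frac{r^2-1+(1-r)^N}{r}.
\]
Finally $I_+=I_-+\Delta=I_-+N-r$. This proves part (2). \qed

\section{Proof of Theorem \ref{thm:zero}}\label{sec:zero}

In this section the notation is that of \cite{TX2}. The moduli space there is the compact zero set of a smooth Fredholm section $\mc F$ over a Banach manifold $\mc B$ of triples $(A,u,\underline\phi)$; see \cite[Definition 3.4, Proposition 3.5]{TX2}. Each $\phi_i$ is a frame, at a broad puncture, of a principal bundle with group $G''\cong S^1$. The gauge transformations tend to the identity at the punctures and do not act on the frames.

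Let an element of $G''$ act as a constant gauge transformation on $u$ and on all the frames at once. It fixes $A$, and it does not change the expression $u_i^\bullet$ of $u$ in the frame $\phi_i$. So it preserves the asymptotic conditions and the gauge fixing condition, and $G''$ acts on $\mc B$.

The section $\mc F$ is equivariant. For the vortex component this is the invariance of $\mu$. For the other component, away from the broad ends, it is the invariance of $W$ and of the metric. On the broad ends it is the rule of \cite[Subsection 2.4]{TX2} for the perturbed superpotential under rotation of the frames.

The group $G''$ acts simply transitively on the possible values of $\phi_1$. Let $\mc B_0\subset\mc B$ be the hypersurface on which $\phi_1$ has a chosen value. Then $\mc B\cong G''\times\mc B_0$, and $\mc F$ is the pullback of its restriction $\mc F_0$ to $\mc B_0$. The section $\mc F_0$ is Fredholm, has compact zero set, and has index one less than $\mc F$.

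Choose finitely many globally defined obstruction spaces as in \cite[Lemma 3.10]{TX2}, so that their sum $E$ covers the cokernel of $\mc F_0$ at every zero. This gives a single chart $S_0:U_0\to E$ for $\mc F_0$. Transporting it by $G''$ gives the chart $G''\times U_0$ for $\mc F$, with section $S_0$. If the virtual dimension is zero, then $\dim U_0=\dim E-1$. By Sard's theorem $S_0$ omits arbitrarily small values, so the Euler number of this chart is zero.

It remains to identify this number with the virtual cardinality. Let $E'$ be the sum of the obstruction spaces in the atlas of \cite[Subsection 3.4]{TX2}, where all isotropy groups are now trivial. Thickening $\mc F$ by $E'\oplus E$ gives one chart which covers the moduli space and into which every chart of that atlas embeds. Adjoining it as a maximal chart does not change the virtual cardinality, by the independence of choices in \cite[Remark 3.12]{TX2}. So the virtual cardinality is the Euler number of this large chart. Near the moduli space, $G''\times U_0$ is the transverse zero set of the $E'$-component of its section. The two Euler numbers therefore agree. \qed

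\section{Global Charts and Virtual Cycles with Supports}\label{sec:charts}

We record the version of the finite-dimensional reduction of \cite{CMS} used above. The difference is that the zero set of the section need not be compact.

Let a compact Lie group $G$ act smoothly on a Hilbert bundle $\mc E\to\mc B$ over a separable Hilbert manifold, and let $\mc F$ be a smooth equivariant Fredholm section.

\begin{lemma}\label{lem:chart}
For any compact invariant set $\hM\subset\mc F^{-1}(0)$, there are a finite-dimensional complex representation $E$ and a smooth, equivariant, real linear bundle map $\lambda:\mc B\times E\to\mc E$ such that $D\mc F-\lambda$ is onto at every point of $\hM$.
\end{lemma}

\begin{proof}
Surjectivity is an open condition, and Hilbert manifolds have smooth cut-off functions. So there are finitely many smooth sections $s_j$ of $\mc E$ which span the cokernel of $D\mc F$ at every point of $\hM$.

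Replace $s_j$ by $\int_Gf(\gamma)\,\gamma\cdot s_j\,d\gamma$, where $f$ is a real matrix coefficient. By the Peter--Weyl theorem, $f$ can be chosen so that the new sections are uniformly close to the old ones on $\hM$. They then still span the cokernels, and their translates span a finite-dimensional real representation $E_{\mb R}$. Take $E=E_{\mb R}\otimes\mb C$, and let $\lambda$ evaluate the real part.
\end{proof}

A \emph{chart} is a triple $(U,E,S)$, where $U$ is an invariant neighborhood of $\hM\times\{0\}$ in $\{\mc F=\lambda(e)\}$ on which this equation is transverse, and $S$ is the projection to $E$. Suppose that $G$ acts with finite stabilizers on $\hM$, freely if $\mb E$ requires it. Suppose also that the orbifolds $U/G$ have stable complex structures compatible with enlarging $E$ and with paths, as in Subsection \ref{ss:lin}.

For a stably complex orbifold $U/G$, a compactly supported class in $\mb E_G^*(U)$ has an integral in $\mb E^*({\rm pt})$. In rational cohomology it is the orbifold integral. In $K$-theory it is the index of the twisted orbifold Dirac operator \cite{At,Kaw}, which is an integer. For a free action it is the usual Gysin map of a stably complex manifold. We use three standard properties of these integrals.
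\begin{enumerate}
\item[(I1)] The integral depends only on a neighborhood of the support.
\item[(I2)] Let $f:U\to E'$ be an equivariant map to a complex representation, transverse to zero. Let $\alpha$ be supported on a closed set meeting $f^{-1}(0)$ in a compact set. Then $\int_{U/G}f^*\Th_{E'}\cdot\alpha=\int_{f^{-1}(0)/G}\alpha$.
\item[(I3)] A compactly supported class on a stably complex cobordism has the same integral over its two ends.
\end{enumerate}

\begin{lemma}\label{lem:indep}
Suppose that $\hM=\mc F^{-1}(0)\smallsetminus\mc B^+$ for an invariant open set $\mc B^+$, and let $\alpha\in\mb E_G^*(\mc B,\mc B^+)$.
\begin{enumerate}
\item The integral $\int_{U/G}S^*\Th_E\cdot\alpha$ is independent of the chart.
\item If $\mc F$, $\mc B^+$ and $\alpha$ are given over $[0,1]\times\mc B$ and satisfy the same hypotheses there, then the integrals at $t=0$ and $t=1$ agree.
\end{enumerate}
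\end{lemma}

\begin{proof}
(1) Given two charts $(U_j,E_j,S_j)$, form the chart $(U,E,S)$ with $E=E_1\oplus E_2$ and $\lambda=\lambda_1+\lambda_2$. Since $D\mc F-\lambda_1$ is onto along $\hM$, the $E_2$-component of $S$ is transverse to zero near $\hM$, with zero set $U_1$. The Thom class of $E$ is the product of those of $E_1$ and $E_2$. By (I1) and (I2), the integrals for $U$ and $U_1$ agree. The same holds for $U_2$.

(2) Apply the proof of Lemma \ref{lem:chart} to the derivatives in the $\mc B$-direction. It gives a chart for the family which is a submersion over $[0,1]$ and restricts to charts at the two ends. The integrand is supported on the compact set $\hM$, so (I3) applies.
\end{proof}

\end{document}
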